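\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumerate,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newtheorem{example}{Example}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathscr{U}}
\newcommand{\B}{\mathscr{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\begin{document}
\title[Langevin bridges without convexity]{Couplings and gradient estimates for Langevin bridges without convexity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Conforti and von Renesse proved that an $L^1$ gradient estimate and an almost sure coupling estimate for Langevin bridges are equivalent to uniform convexity of the reciprocal potential $\U$. We characterize the semiconvex potentials for which these estimates hold up to a constant factor: they are those whose bridges have uniformly bounded variance. If $\nabla^2\U$ is bounded, this is equivalent to a coarse contraction property of the deterministic equation $\ddot\phi=\nabla\U(\phi)$. For potentials that are uniformly convex at large distances, the constants are dimension free. The optimal rate is the minimum of the spectral gap of $-\frac12\Delta+\U$ and a quantity determined by $\U$ at infinity. It equals the gap, and is attained, when $\nabla^2\U\to+\infty$.
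\end{abstract}
\maketitle

\section{Introduction and statement of the main results}

A long bridge of a confined diffusion should forget where it was pinned. This article determines when it does so almost surely, at all times at once and with Lipschitz dependence on the endpoints, and at what rate.

Let $P^{x,y}_{-T,T}$ be the law of the Langevin dynamics $dX_t=-\nabla U(X_t)dt+dB_t$ in $\R^d$, conditioned on $X_{-T}=x$ and $X_T=y$. Its density against the Brownian bridge $W^{x,y}_{-T,T}$ is
\begin{equation}\label{density}
\frac{dP^{x,y}_{-T,T}}{dW^{x,y}_{-T,T}}=\frac1Z\exp\Big(-\int_{-T}^T\U(\omega_t)dt\Big),\qquad \U=\frac12|\nabla U|^2-\frac12\Delta U .
\end{equation}
The field $\nabla\U$ is the \emph{reciprocal characteristic}. Set
\[
\xi^\alpha_T(t)=\frac{\sinh(\alpha(T-t))}{\sinh(2\alpha T)} .
\]
The main theorem of Conforti and von Renesse \cite[Thm 1.1]{CvR} says that each of the estimates (ii) and (iii) below holds with $C=1$ if and only if $\nabla^2\U\geq\alpha^2$. This excludes every potential $\U$ with two wells. We allow a constant factor and obtain again an equivalence.

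\begin{theorem}[Bounded fluctuations, couplings and gradient estimates]\label{main}
Let $\U$ and $\nabla^2\U$ be bounded below. The following are equivalent.
\begin{enumerate}[(i)]
\item The bridges have bounded variance:
\[
\sigma^2:=\sup_{T,t,x,y}E_{P^{x,y}_{-T,T}}\big|\omega_t-E_{P^{x,y}_{-T,T}}\omega_t\big|^2<\infty .
\]
\item There are $C,\alpha>0$ such that, for all $T,t,x,y$ and all $f\in C^1$ with bounded gradient,
\begin{align*}
|\nabla_xE_{P^{x,y}_{-T,T}}f(\omega_t)|&\leq C\,\xi^\alpha_T(t)\,E_{P^{x,y}_{-T,T}}|\nabla f(\omega_t)|,\\
|\nabla_yE_{P^{x,y}_{-T,T}}f(\omega_t)|&\leq C\,\xi^\alpha_T(-t)\,E_{P^{x,y}_{-T,T}}|\nabla f(\omega_t)|.
\end{align*}
\item There are $C,\alpha>0$ such that, for all $T$, any two bridges $P^{x_1,y_1}_{-T,T}$ and $P^{x_2,y_2}_{-T,T}$ have a coupling $(X^1,X^2)$ for which, almost surely,
\[
|X^1_t-X^2_t|\leq C\big(\xi^\alpha_T(t)|x_1-x_2|+\xi^\alpha_T(-t)|y_1-y_2|\big)\qquad\forall t\in[-T,T].
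\]
\end{enumerate}
If $\nabla^2\U$ is also bounded above, they are equivalent to a deterministic condition.
\begin{enumerate}
\item[(iv)] There are $C,\alpha>0$ such that any two solutions of Newton's equation $\ddot\phi=\nabla\U(\phi)$ satisfy, for all $T$ and $|t|\le T$,
\[
|\phi^1_t-\phi^2_t|\leq C\big(e^{-\alpha(T+t)}|\phi^1_{-T}-\phi^2_{-T}|+e^{-\alpha(T-t)}|\phi^1_T-\phi^2_T|+1\big).
\]
\end{enumerate}
\end{theorem}

We call $\alpha$ an \emph{admissible rate} if (iii) holds with this $\alpha$ and some $C$. Theorem \ref{rate} identifies the optimal one.

Away from convexity, the usual tool is coupling by reflection. Eberle \cite{Eb} used it to prove $W_1$ contraction for diffusions that are dissipative at large distances. The closest work on bridges that we know is that of Chaintron, Conforti and Eichinger \cite{CCE}. Building on \cite{Co}, they prove weak log-concavity of the Schr\"odinger kernel when $\U$ is convex at large distances and has bounded Hessian. Together with \cite{Eb}, this controls the \emph{mean} distance between two bridges.

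For unpinned dynamics, Monmarch\'e \cite{Mo} gave criteria for $W_p$ contraction. Lu \cite{Lu} recently proved $L^1$ gradient estimates and $W_\infty$ contraction of the laws at a fixed time, under dissipativity at large distances. He also showed that, for semiconvex $U$, such contraction is equivalent to a uniform logarithmic Sobolev inequality for the transition laws. Equivalences between mixing and uniform functional inequalities are classical for spin systems \cite{SZ,Yo}, as is the decay of correlations in one dimension \cite{Ze}.

In Theorem \ref{main}, the coupling controls whole trajectories and the criterion is a second moment bound. No convexity at large distances is assumed. The main obstacle is that semiconvexity of $\U$ gives a one-sided Lipschitz bound for the bridge drift only over short times. We therefore work with the mixed derivative of the logarithm of the kernel, and use time reversal to recover the other estimates from it. The remaining results are stated below and proved in Section 2.

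\subsection{Main assumptions}
We take \eqref{density} as the definition of the bridges, so that only $\U$ matters. Unless stated otherwise we assume, for some $K\geq1$,
\begin{equation}\label{H}
\U\in C^2(\R^d),\qquad\inf\U>-\infty,\qquad\nabla^2\U\geq-K.\tag{\textbf{H}}
\end{equation}
There is no growth condition.

\subsection{The mixed Hessian, couplings and gradient estimates}
Let $k_t(x,y)$ be the kernel of $e^{-t\mathscr H}$, where $\mathscr H=-\frac12\Delta+\U$. Set
\[
M(t)=\sup_{x,y}\|\nabla_x\nabla_y\log k_t(x,y)\|_{\mathrm{op}} .
\]

\begin{theorem}\label{mixed}
For a fixed $\alpha>0$ the following are equivalent.
\begin{enumerate}[(a)]
\item $M(t)\leq C/\sinh(\alpha t)$ for some $C$ and all $t>0$.
\item The estimates (ii) hold at rate $\alpha$ for linear $f$.
\item The estimates (ii) hold at rate $\alpha$.
\item The rate $\alpha$ is admissible.
\end{enumerate}
The constant in each statement can be bounded in terms of $\alpha$, $K$ and the constant in any other, independently of $d$.
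\end{theorem}

Thus contraction of the mean trajectories implies almost sure contraction, with no loss in the rate.

\subsection{Non convex potentials}
\begin{cor}\label{criteria}
\begin{enumerate}[(1)]
\item Conditions (i)--(iii) are preserved when a bounded function is added to $\U$, as long as \eqref{H} still holds.
\item Suppose that, for some $a,b>0$ and all $z,z'$,
\begin{equation}\label{asympt}
(\nabla\U(z)-\nabla\U(z'))\cdot(z-z')\geq a^2|z-z'|^2-b|z-z'| .
\end{equation}
Let $\lambda=\max(b^{1/3},b/a)$. Then (ii) and (iii) hold with $\alpha=a/(2+2e^{2\lambda^2/a})$ and a constant $C$ that depends only on $a,b,K$.
\end{enumerate}
\end{cor}

\subsection{Spectral gap and optimal rate}
Consider all potentials $\U^0\in C^2$ that coincide with $\U$ outside a compact set. Let $\alpha_\infty$ be the supremum of their admissible rates. It depends only on the behaviour of $\U$ at infinity.

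\begin{theorem}\label{rate}
Assume (i). Then $\mathscr H$ has discrete spectrum $E_0<E_1\leq\dots$, and no admissible rate exceeds $\gamma=E_1-E_0$. If $\beta$ is admissible for one of the potentials $\U^0$, then $\min(\beta,\gamma)$ is admissible for $\U$. In particular,
\[
\sup\{\alpha:\alpha\text{ is admissible for }\U\}=\min(\gamma,\alpha_\infty).
\]
\end{theorem}

\begin{cor}\label{explicit}
Let $\beta_\infty^2=\liminf_{|z|\to\infty}\lambda_{\min}(\nabla^2\U(z))$, and suppose $\beta_\infty\in(0,\infty]$. Then every $\alpha\in(0,\gamma]$ with $\alpha<\beta_\infty$ is admissible. Moreover:
\begin{enumerate}[(1)]
\item if $\beta_\infty>\gamma$, the set of admissible rates is exactly $(0,\gamma]$;
\item if $\nabla^2\U$ has a finite limit at infinity, the supremum of the admissible rates is $\min(\gamma,\beta_\infty)$.
\end{enumerate}
\end{cor}

\begin{example}
For $U=(|z|^2-1)^2$ we have $\U=8|z|^2(|z|^2-1)^2-2(d+2)|z|^2+2d$, so $\beta_\infty=\infty$. The bridges can be coupled as in (iii) with $\alpha$ equal to the spectral gap of the Langevin generator, and with no larger $\alpha$. The corollary also improves on \cite{CvR} for convex potentials. For $\U=|z|^4$ it gives the rate $\gamma$, although the convexity constant is zero.
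\end{example}

\begin{remark}
We do not compute $\alpha_\infty$ for general $\U$, nor decide whether it is admissible when $\alpha_\infty\le\gamma$. The constants obtained from (i), and those in Theorem \ref{rate}, may depend on $d$.
\end{remark}

\subsection{The role of the bounds on $\nabla^2\U$}
The lower bound is forced by the short time form of the estimates. The upper bound cannot be removed from the last part of Theorem \ref{main}.

\begin{prop}\label{sharp}
\begin{enumerate}[(1)]
\item Assume only that $\U$ is $C^2$ and bounded below. Then (ii), or (iii), holds with a factor of the form $1+c\min(T,1)^2$ in place of $C$ if and only if $\nabla^2\U$ is bounded below and (i) holds.
\item There is a smooth $\U$ on $\R^3$ that satisfies \eqref{H} and (i)--(iii), but not (iv).
\end{enumerate}
\end{prop}

The potential in (2) is constant on arbitrarily long segments. Hence it also shows that \eqref{asympt} is not necessary for (iii).

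\subsection*{Some heuristics}
For small noise, $-\log k_t$ is the classical action, and its mixed Hessian is, up to sign, the inverse of $\partial\phi_t/\partial\dot\phi_0$. Decay of $M$ therefore says that Newton trajectories leaving the same point separate exponentially. Noise repairs a failure of this property at bounded scales, at a speed limited by $\gamma$. This explains the additive constant in (iv). A failure at arbitrarily large scales makes some bridges spread over distant trajectories, and (i) detects it.

\section{Proofs of the results}

We work on $[0,L]$, with $L=2T$. We write $P^{x,y}_L$ for the bridge, $E^{x,y}_L$ or $E$ for the expectation, $X$ for the canonical process and $\|\cdot\|_p$ for $L^p$ norms. Put $\ell_t=\log k_t$ and $\tau=K^{-1/2}\le1$. Positive constants $C,c$ do not depend on $L$ or the endpoints. The symbol $R(L)$ denotes a positive nondecreasing function of $L$ that does not depend on the endpoints. All three may change from line to line.

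We use the following standard facts. The kernel $k_t$ is positive, symmetric and bounded. By interior parabolic regularity, it has continuous derivatives up to order three in each space variable. The marginals of a bridge have Gaussian tails, and the time reversal of $P^{x,y}_L$ is $P^{y,x}_L$. Given its values at finitely many times, a bridge splits into independent bridges. It solves
\begin{equation}\label{sde}
dX_t=\nabla_x\ell_{L-t}(X_t,y)dt+dB_t,\qquad t<L.
\end{equation}
Couplings can be glued, and can be chosen measurably in the parameters \cite[Ch. 1 and Cor. 5.22]{Vi}. Pr\'ekopa's theorem \cite{Pr} says that marginals of log-concave functions are log-concave. We apply it to Gaussian path integrals by discretizing time.

\subsection{Proof of Theorem \ref{mixed}}
We begin with some identities. Given $x,y$ and unit vectors $e,e'$, let
\[
g_t=e\cdot\nabla_x\ell_t(x,\cdot),\qquad h_t=e'\cdot\nabla_y\ell_t(\cdot,y).
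\]
These functions are $M(t)$-Lipschitz. Replacing $x$ by $x'$ multiplies the law of $(X_r)_{r\geq s}$ by
\[
\exp\big(\ell_s(x',X_s)-\ell_s(x,X_s)-\ell_L(x',y)+\ell_L(x,y)\big).
\]
If $M(s)<\infty$, the exponent and its $x'$-derivative grow at most linearly in $X_s$, so we may differentiate under the expectation. For $0<s\leq t<L$ and Lipschitz $f$ this gives
\begin{equation}\label{score}
g_L(y)=Eg_s(X_s),\qquad e\cdot\nabla_xEf(X_t)=\Cov\big(g_s(X_s),f(X_t)\big).
\end{equation}
If also $M(L-t)<\infty$, then $h_L(x)=Eh_{L-t}(X_t)$ by time reversal. Hence
\begin{equation}\label{cov}
\partial^x_e\partial^y_{e'}\ell_L(x,y)=e\cdot\nabla_xEh_{L-t}(X_t)=\Cov\big(g_s(X_s),h_{L-t}(X_t)\big).
\end{equation}

Let $A_1(t)\leq A_\infty(t)$ be the least constants such that
\[
|\nabla_xE^{x,y}_Lf(X_t)|\leq A_1(t)\sup|\nabla f|,\qquad|\nabla_xE^{x,y}_Lf(X_t)|\leq A_\infty(t)E^{x,y}_L|\nabla f(X_t)|
\]
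for all $L>t$, all $x,y$ and all $f\in C^1$ with bounded gradient. Both are lower semicontinuous in $t>0$. By Kuwada's duality \cite[Thm 2.2]{Ku}, $A_\infty(t)$ is also the least constant such that the laws of $X_t$ under $P^{x,y}_L$ and $P^{x',y}_L$ can always be coupled almost surely within distance $A_\infty(t)|x-x'|$.

With $u(s,z)=E^{z,y}_{L-s}f(X_{t-s})$, It\^o's formula gives
\[
f(X_t)=Ef(X_t)+\int_0^t\nabla u(s,X_s)\cdot dB_s .
\]
Here $|\nabla u(s,\cdot)|\le A_1(t-s)\sup|\nabla f|$ and $E|\nabla u(s,X_s)|\le A_\infty(t-s)E|\nabla f(X_t)|$. Set $G(t)=\int_0^tA_1^2$ and $J(t)=\int_0^tA_1A_\infty$. For $1$-Lipschitz $g$ and $\theta\in\R$ we obtain
\begin{gather}
\Var g(X_t)\leq G(t),\qquad Ee^{\theta(g(X_t)-Eg(X_t))}\leq e^{\theta^2G(t)/2},\label{conc}\\
|\Cov(g(X_t),f(X_t))|\leq J(t)\,E|\nabla f(X_t)|.\label{asym}
\end{gather}
The last bound has the form of the asymmetric Brascamp--Lieb inequality of \cite{MO}.

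Point (2) of the next lemma is the argument of \cite{CvR}, applied with a negative convexity constant. The \emph{synchronous coupling} of $P^{x,y}_L$ and $P^{x',y}_L$ uses the same $B$ in \eqref{sde}.

\begin{lemma}\label{short}
\begin{enumerate}[(1)]
\item $\eps^{-1}(E^{x,y}_LX_{L-\eps}-y)\to\nabla_y\ell_L(x,y)$ as $\eps\downarrow0$.
\item For $L\leq\tau$ we have $\nabla^2_x\ell_L\leq-\sqrt K\cot(\sqrt KL)\leq0$ and $M(L)\leq2/L$. The synchronous coupling satisfies $|X_t-X'_t|\leq(1+KL^2)\frac{L-t}L|x-x'|$.
\item Suppose $\Var g_\tau(X_\tau)\leq\kappa$ for all $L>\tau$ and all $x,y,e$. Then, for every $L$, the synchronous coupling satisfies $|X_t-X'_t|\leq e^{\kappa t}|x-x'|$. In particular $A_\infty(t)\leq e^{\kappa t}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By the Feynman--Kac formula,
\[
k_L(x,y)(EX_{L-\eps}-y)=E\Big[B_\eps\,k_{L-\eps}(x,y+B_\eps)\,e^{-\int_0^\eps\U(y+B_s)ds}\Big].
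\]
The event $\sup_{s\le\eps}|B_s|>1$ contributes $o(\eps)$. On its complement the exponential is $1+O(\eps)$, and Taylor's formula gives $\eps\nabla_yk_L(x,y)+o(\eps)$.

(2) Since $\sqrt KL<\pi$, the potential $-\frac K2|z|^2$ has Gaussian bridges. Their mean is linear in $(x,y)$ and their covariance does not depend on $(x,y)$. By Mehler's formula, the logarithm of the corresponding kernel has $x$-Hessian $-\sqrt K\cot(\sqrt KL)$. The ratio of $k_L$ to this kernel is the Gaussian expectation of $\exp(-\int(\U(X_t)+\frac K2|X_t|^2)dt)$. It is log-concave in $x$ by Pr\'ekopa's theorem, which proves the Hessian bound. Gronwall's lemma in \eqref{sde} now gives
\[
|X_t-X'_t|\leq\frac{\sin(\sqrt K(L-t))}{\sin(\sqrt KL)}|x-x'|\leq(1+KL^2)\frac{L-t}L|x-x'| .
\]
The bound on $M(L)$ follows from (1).

(3) For $L>\tau$, concavity of $\ell_\tau(\cdot,z)$ gives
\[
\ell_L(x+\eps e,y)-\ell_L(x,y)\leq\log Ee^{\eps g_\tau(X_\tau)} .
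\]
The two sides agree to first order at $\eps=0$, so $\nabla_x^2\ell_L\leq\kappa$. By (2) this bound holds for all $L$. Apply Gronwall's lemma again.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mixed}]
Taking difference quotients gives (d)$\Rightarrow$(c), and (c)$\Rightarrow$(b) is trivial. Under (b), the map $x\mapsto E^{x,y}_LX_{L-\eps}$ is Lipschitz with constant $C\sinh(\alpha\eps)/\sinh(\alpha L)$. Then (a) follows from Lemma \ref{short}(1). We prove (a)$\Rightarrow$(d) in four steps, with constants that depend only on $\alpha$, $K$ and the constant in (a).

\emph{Step 1: one time marginals.} By the first identity in \eqref{score}, $g_s(X_s)$ is a square integrable martingale as $s$ decreases from $L$ to $t$. The reversed bridge has unit diffusion coefficient, so
\[
\Var g_t(X_t)=\int_t^LE|\nabla g_s(X_s)|^2ds\leq I(t):=\int_t^\infty M(s)^2ds .
\]
Thus Lemma \ref{short}(3) applies with $\kappa=I(\tau)$. In particular $G$ and $J$ are finite, and $G(\tau),J(\tau)\le e^{2\kappa}$. Use \eqref{score} with $s=t$. The Cauchy--Schwarz inequality with \eqref{conc}, and then \eqref{asym}, give
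\[
A_1(t)^2\leq I(t)G(t),\qquad A_\infty(t)\leq M(t)J(t).
\]
The first inequality reads $G'\leq IG$. Hence $G\leq G(\tau)\exp\int_\tau^\infty I$, and $A_1$ is bounded. The second gives $J'\leq A_1MJ$, so $J$ is bounded as well. We conclude that
\begin{equation}\label{Ainf}
A_\infty(t)\leq Ce^{-\alpha t},\qquad t>0.
\end{equation}

\emph{Step 2: a coupling at bounded distance.} Choose $L_0$ with $A_\infty(L_0)\leq1$. By Lemma \ref{short}(3), time reversal and gluing, two bridges of the same length $L\le L_0$ can be coupled within uniform distance $e^{\kappa L_0}(|x-x'|+|y-y'|)$.

Now take any $L$ and $y=y'$. Couple the positions at the times $L_0,2L_0,\ldots<L$ one after the other, within distance $|x-x'|$. Then fill in the intervals by the coupling just described. The resulting paths stay within $\Lambda|x-x'|$, where $\Lambda=2e^{\kappa L_0}$. By time reversal, the same bound holds for a change of the final point.

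\emph{Step 3: recovering the rate.} Let $N=\lceil L\rceil$, $t_n=\min(n,L)$ and $\nu_0=P^{x',y}_L$. For $1\leq n\leq N$, define $\nu_n$ by sampling $X$ from $\nu_0$ and replacing its piece on $[0,t_n]$ by a bridge from $x$ to $X_{t_n}$. Then $\nu_N=P^{x,y}_L$.

The measures $\nu_n$ and $\nu_{n+1}$ agree on $[t_{n+1},L]$, and we couple them identically there. Condition on this piece, and let $z=X_{t_{n+1}}$. For $n=0$, Step 2 couples the remaining pieces within $\Lambda|x-x'|$.

For $n\geq1$, the two conditional laws of $X_n$ are its laws under $P^{x',z}_{t_{n+1}}$ and $P^{x,z}_{t_{n+1}}$. Couple them within $A_\infty(n)|x-x'|$. Given $X_n$, both paths consist of independent bridges from $x$ to $X_n$ and from $X_n$ to $z$. Step 2 couples these within $\Lambda A_\infty(n)|x-x'|$.

Glue the $N$ couplings and put $A_\infty(0)=1$. By \eqref{Ainf}, almost surely and for all $t$,
\[
|X_t-X'_t|\leq\Lambda|x-x'|\sum_{n>t-1}A_\infty(n)\leq Ce^{-\alpha t}|x-x'| .
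\]

\emph{Step 4: the profile.} If $L>\tau$, keep this coupling on $[0,L-\tau]$ and continue it with Lemma \ref{short}(2). The distance is then at most $|x-x'|$ times
\[
Ce^{-\alpha t}\min(1,L-t)\leq C'e^{-\alpha t}(1-e^{-2\alpha(L-t)})\leq C'\frac{\sinh(\alpha(L-t))}{\sinh(\alpha L)} .
\]
If $L\leq\tau$, use Lemma \ref{short}(2) together with
\begin{equation}\label{lin}
\frac{L-t}L\leq\frac{\sinh(\alpha L)}{\alpha L}\cdot\frac{\sinh(\alpha(L-t))}{\sinh(\alpha L)} .
\end{equation}
Time reversal treats a change of $y$, and gluing the two couplings gives (iii).
\end{proof}

\subsection{Proof of Theorem \ref{main}}
We need two lemmas. Define
\[
\Delta_t(z,z';w,w')=\ell_t(z,w)+\ell_t(z',w')-\ell_t(z,w')-\ell_t(z',w),
\]
so that
\begin{equation}\label{cross}
|\Delta_t(z,z';w,w')|\leq M(t)|z-z'||w-w'| .
\end{equation}
The first lemma is a form of the doubling and swapping arguments used for spin systems and random surfaces; see \cite{Ze} and \cite[Ch. 8]{Sh}.

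\begin{lemma}\label{swap}
Let $X,X'$ be independent with law $P^{x,y}_L$, and let $0<t_1<\dots<t_m<L$. Put $Z_j=X_{t_j}$, $Z'_j=X'_{t_j}$ and $\Delta^j=\Delta_{t_{j+1}-t_j}(Z_j,Z'_j;Z_{j+1},Z'_{j+1})$. For Lipschitz $g,h$,
\[
2\Cov(g(Z_1),h(Z_m))=E\Big[(g(Z_1)-g(Z_1'))(h(Z_m)-h(Z'_m))\prod_{j<m}\tanh\frac{\Delta^j}2\Big].
\]
\end{lemma}
\begin{proof}
Without the product, this is the usual formula for a covariance. Let $S_j$ exchange $Z_i$ and $Z'_i$ for all $i>j$. It multiplies the joint density by $e^{-\Delta^j}$. It changes the signs of $\Delta^j$ and $h(Z_m)-h(Z'_m)$, and fixes all the other factors. Hence the density multiplied by $2/(1+e^{\Delta^j})=1-\tanh(\Delta^j/2)$ is invariant under $S_j$. It follows that $EF=E[F\tanh(\Delta^j/2)]$ whenever $F\circ S_j=-F$. Apply this for $j=1,\dots,m-1$ in turn.
\end{proof}

\begin{lemma}\label{self}
Let $D:[0,L]\to[0,\infty)$ be bounded, and suppose that
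\[
D(t)\leq C\big(e^{-\alpha(t-a)}D(a)+e^{-\alpha(b-t)}D(b)\big)+R(b-a),\qquad 0\le a\leq t\leq b\le L .
\]
Then $D(t)\leq C'(e^{-\alpha t/2}D(0)+e^{-\alpha(L-t)/2}D(L)+1)$, with $C'$ independent of $L$ and $D$. In particular, (i) holds if independent bridges $X\sim P^{x,y}_L$ and $X'\sim P^{x',y'}_L$ always satisfy
\begin{equation}\label{coarse}
\|X_t-X'_t\|_2\leq C\big(e^{-\alpha t}|x-x'|+e^{-\alpha(L-t)}|y-y'|\big)+R(L).
\end{equation}
\end{lemma}
\begin{proof}
Choose $l>0$ with $Ce^{-\alpha l/2}\leq\frac14$. Set
\[
w(t)=e^{-\alpha t/2}D(0)+e^{-\alpha(L-t)/2}D(L)+R(2l),\qquad N=\sup D/w .
\]
Take $a=\max(t-l,0)$ and $b=\min(t+l,L)$. The term containing $D(a)$ is at most $Cw(t)$ if $a=0$. Otherwise it is at most $Ce^{-\alpha l}Nw(t-l)\leq Nw(t)/4$. The same holds for $D(b)$. Thus $N\leq2C+N/2+1$, which proves the first claim.

For the second, take $D(t)=\|X_t-X'_t\|_2$ for two independent copies of one bridge. The hypothesis follows from \eqref{coarse} by conditioning on both paths at the times $a,b$. Moreover $D(0)=D(L)=0$.
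\end{proof}

We shall also use the integration by parts formula for bridges \cite{RT}, obtained by differentiating the Cameron--Martin formula. Let $\nabla^2\U$ have polynomial growth. For Lipschitz $\eta:[0,L]\to\R^d$ vanishing at $0$ and $L$, put
\[
\delta(\eta)=\int_0^L\dot\eta_t\cdot dX_t+\int_0^L\nabla\U(X_t)\cdot\eta_t\,dt .
\]
Then $E\,\partial_\eta F=E[F\delta(\eta)]$ for differentiable functionals $F$ such that $F$ and $\partial_\eta F$ have polynomial growth. Taking $F=1$ and $F=\delta(\eta)$ gives
\begin{equation}\label{ibp}
E\delta(\eta)=0,\qquad E\delta(\eta)^2=\int_0^L\big(|\dot\eta_t|^2+E\nabla^2\U(X_t)[\eta_t,\eta_t]\big)dt .
\end{equation}

\begin{proof}[Proof of Theorem \ref{main}]
Theorem \ref{mixed} gives (ii)$\Leftrightarrow$(iii). Under (ii) the function $G$ is bounded, so (i) follows from \eqref{conc}.

$(i)\Rightarrow(iii)$. By \eqref{cov},
\begin{equation}\label{submult}
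M(s+t)\leq\sigma^2M(s)M(t).
\end{equation}
With Lemma \ref{short}(2), this shows that $M$ is locally bounded on $(0,\infty)$. Lemma \ref{short}(3) applies with $\kappa=\sigma^2M(\tau)^2$, so $G(1)<\infty$.

Let $L=n\geq3$ be an integer, and apply Lemma \ref{swap} at the times $1,\dots,n-1$. By \eqref{conc} and time reversal, $X_1-X_1'$ and $X_{n-1}-X'_{n-1}$ are bounded in $L^4$, uniformly in $n,x,y$. Hence \eqref{cov} gives
\[
|\partial^x_e\partial^y_{e'}\ell_n(x,y)|\leq CM(1)^2\|\Pi\|_2,\qquad\Pi=\prod_{j=1}^{n-2}\tanh\frac{|\Delta^j|}2 .
\]
Let $\bar\Delta$ be the average of the $|\Delta^j|$. By \eqref{cross}, $E\bar\Delta\leq2\sigma^2M(1)$. The arithmetic-geometric mean inequality and the concavity of $\tanh$ on $[0,\infty)$ give $\Pi\leq\tanh(\bar\Delta/2)^{n-2}$. Therefore, for every $\theta>0$,
\[
E\Pi^2\leq\tanh(\theta/2)^{2(n-2)}+2\sigma^2M(1)/\theta .
\]
Thus $M(n)\to0$. Choose $n$ with $\sigma^2M(n)<1$. Then \eqref{submult} shows that $M$ decays exponentially. Since $M(t)\le2/t$ for $t\le\tau$, condition (a) of Theorem \ref{mixed} holds for some $\alpha$.

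\medskip
From now on $\nabla^2\U$ is bounded. Let $\mathcal G(t,s)=\min(t,s)(L-\max(t,s))/L$ and
\[
\psi_t=\frac{(L-t)x+ty}L-\int_0^L\mathcal G(t,s)\nabla\U(X_s)ds .
\]
Then $\ddot\psi=\nabla\U(X)$ and $e\cdot(X_t-\psi_t)=\delta(\mathcal G(t,\cdot)e)$. By \eqref{ibp},
\begin{equation}\label{psi}
EX_t=E\psi_t,\qquad\|X_t-\psi_t\|_2\leq R(L).
\end{equation}

$(iv)\Rightarrow(i)$. Let $\phi$ be the random solution of Newton's equation with the same initial position and velocity as $\psi$. We have $|\ddot\psi-\nabla\U(\psi)|\leq C|X-\psi|$. Gronwall's lemma and \eqref{psi} give $\|X_t-\phi_t\|_2\leq R(L)$ for all $t\in[0,L]$. Apply (iv) to the solutions attached in this way to two independent bridges. This yields \eqref{coarse}, and hence (i).

$(i)\Rightarrow(iv)$. By \eqref{psi}, the mean path $m_t=EX_t$ satisfies $\ddot m=E\nabla\U(X)$. Hence $|\ddot m-\nabla\U(m)|\leq C\sigma$. So $m$ stays within $R(L)$ of the Newton solution with the same initial position and velocity.

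Now fix any Newton solution $\phi$, and put $x=\phi_0$. We claim that $\dot m_0=\dot\phi_0$ for a suitable $y$. The map
\[
F(l,y)=y-x-l\dot\phi_0-\int_0^l(l-s)E^{x,y}_l\nabla\U(X_s)ds
\]
is continuous on $[0,L]\times\R^d$, and $F(0,y)=y-x$. For $l>0$ it equals $l(\dot m_0-\dot\phi_0)$, where $m$ is the mean of $P^{x,y}_l$. At a zero of $F$ we therefore have $|y-\phi_l|\leq R(L)$, so the zeros form a bounded set. By homotopy invariance of the Brouwer degree, $F(L,\cdot)$ has a zero. This proves the claim.

Every Newton solution on $[0,L]$ is thus within $R(L)$ of a mean path. We already know that (iii) holds. Taking expectations there, we get for every admissible $\alpha$
\begin{equation}\label{newton}
|\phi^1_t-\phi^2_t|\leq C\big(e^{-\alpha t}|\phi^1_0-\phi^2_0|+e^{-\alpha(L-t)}|\phi^1_L-\phi^2_L|\big)+R(L).
\end{equation}
Lemma \ref{self} turns this into (iv).
\end{proof}

\subsection{Proof of Corollary \ref{criteria}}
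Point (1) is a special case of the following lemma.

\begin{lemma}\label{perturb}
Let $\U^0$ and $\U=\U^0+\B$ satisfy \eqref{H}, and let $\U^0$ satisfy (i). Suppose that $\B$ is bounded below and that $E^0\int_0^L\B(X_t)dt\leq R(L)$ for all bridges of $\U^0$. Then $\U$ satisfies (i).
\end{lemma}
\begin{proof}
By Jensen's inequality, the $\U$-bridge has density at most $R(L)$ with respect to the $\U^0$-bridge. Hence $E|X_t-E^0X_t|^2\leq R(L)$. Together with (iii) for $\U^0$, this gives \eqref{coarse}.
\end{proof}

For point (2) we combine Theorem \ref{mixed} with known reflection arguments. Inequality \eqref{modulus} below is of the type proved in \cite{AC,Co,CCE}, and the concave distance comes from \cite{Eb}. We include the details because we assume no upper bound on $\nabla^2\U$.

\begin{proof}[Proof of point (2)]
Let $\theta(r)=ar-\lambda(1-e^{-\lambda r})$. A computation gives
\begin{equation}\label{barrier}
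2\theta''-\theta\theta'+a^2r\geq\lambda^3e^{-\lambda r}+a\lambda(1-e^{-\lambda r})\geq b .
\end{equation}
We claim that, for all $L$,
\begin{equation}\label{modulus}
-(\nabla_x\ell_L(x,y)-\nabla_x\ell_L(x',y))\cdot(x-x')\geq|x-x'|\,\theta(|x-x'|).
\end{equation}
By Lemma \ref{short}(2) this holds for $L\leq\eps$, with $\eps$ small. Suppose it holds for $L\leq L_1$, where $L_1\ge\eps$. Then $\nabla_x^2\ell_L\leq\lambda^2$ for these $L$. Put $\kappa=2(K+\lambda^2)$. For $s\leq1/(2\kappa)$ and paths $w$ with $w_0=0$, the function
\[
(x,w)\mapsto\frac\kappa2|x|^2+\int_0^s\Big(\frac12|\dot w_t|^2+\U(x+w_t)\Big)dt-\ell_{L_1}(x+w_s,y)
\]
is convex, because $|x+w_t|^2\le2|x|^2+2s\int_0^s|\dot w|^2$. The Feynman--Kac formula and Pr\'ekopa's theorem give $\nabla^2_x\ell_L\leq\kappa$ for all $L\leq L_1+1/(2\kappa)$.

Take such an $L>\eps$. Couple $P^{x,y}_L$ and $P^{x',y}_L$ by reflecting the noise along $v=(X-X')/r$, where $r=|X-X'|$, until the paths meet. Afterwards let them coincide. Let $\pi,\pi'$ be the two drifts and $q=-(\pi-\pi')\cdot v$. Before the meeting time,
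\[
dr=-q\,dt+2\,dW,\qquad dv=r^{-1}(\pi-\pi')^\perp dt ,
\]
where $W$ is a real Brownian motion and $\perp$ is the projection onto $v^\perp$. The equation $\partial_t\ell=\frac12\Delta\ell+\frac12|\nabla\ell|^2-\U$ shows that $\pi$ has drift $\nabla\U(X)$. By \eqref{asympt}, the drift of $q$ is then at most $b-a^2r$. By \eqref{barrier}, the drift of $Y=q-\theta(r)$ is at most $\theta'(r)Y$.

Stop at the minimum of $L-\eps$ and the meeting time. At that time $Y\geq0$. Up to that time, $Y_t\exp(-\int_0^t\theta'(r_s)ds)$ is a local supermartingale. It has an integrable lower bound, since $\theta'$ is bounded, $Y\geq-(\kappa+a)r$ and $r_t\leq e^{\kappa L}(r_0+2\sup_{s\le L}|W_s|)$. Fatou's lemma gives $Y_0\geq0$. By induction, \eqref{modulus} holds for all $L$.

For every $L$ we now have $dr\leq(\lambda-ar)dt+2\,dW$. Set $D=e^{2\lambda^2/a}$ and $F(r)=r+D(1-e^{-\lambda r})/\lambda$. Then $r\leq F(r)\leq(1+D)r$, and
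\[
2F''+(\lambda-ar)F'\leq\lambda-ar-\lambda De^{-\lambda r}\leq-ar/2\leq-\alpha F .
\]
Hence $A_1(t)\leq(1+D)e^{-\alpha t}$. The first equality in \eqref{cov} gives $M(t+\tau)\leq M(\tau)A_1(t)$. Theorem \ref{mixed} concludes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{rate} and Corollary \ref{explicit}}
Assume (i), and fix an admissible rate $\alpha_0$. Then $M(t)\le Ce^{-\alpha_0t}$ for $t\ge1$, and \eqref{conc} holds with $G$ bounded. We first treat endpoints in a given ball.

\begin{lemma}\label{spectral}
The operator $\mathscr H$ has discrete spectrum. If $\psi_0>0$ is its normalized ground state, the measure $\mu=\psi_0^2dz$ has a finite first moment. We have $M(t)\geq ce^{-\gamma t}$ for large $t$. There is $q>0$ such that, for $t\geq1$, $\rho\geq2$ and four points of norm at most $\rho$,
\begin{equation}\label{gap}
|\Delta_t(z,z';w,w')|\leq C\rho^qe^{-\gamma t}.
\end{equation}
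\end{lemma}
\begin{proof}
By \eqref{cross}, $k_t(z,z)k_t(0,0)\leq k_t(0,z)^2e^{M(t)|z|^2}$. Hence
\[
\int(1+|z|)k_t(z,z)dz\leq\frac{k_{2t}(0,0)}{k_t(0,0)}E^{0,0}_{2t}\big[(1+|X_t|)e^{M(t)|X_t|^2}\big].
\]
By \eqref{conc}, this is finite for large $t$. So $e^{-t\mathscr H/2}$ is Hilbert--Schmidt and the spectrum is discrete. The eigenvalue $E_0$ is simple because the kernel is positive. The moment bound follows from $e^{-E_0t}\psi_0(z)^2\leq k_t(z,z)$.

Let $\psi_j$ be orthonormal eigenfunctions and $f_j=\psi_j/\psi_0$. Set
\[
p_t(z,w)=\frac{e^{E_0t}k_t(z,w)}{\psi_0(z)\psi_0(w)}=1+\sum_{j\geq1}e^{-(E_j-E_0)t}f_j(z)f_j(w).
\]
This is a symmetric Markov density with respect to $\mu$, and $\Delta_t$ can be computed with $\log p_t$ in place of $\ell_t$. As $t\to\infty$,
\[
e^{\gamma t}\Delta_t(z,z';z,z')\to\sum_{j:E_j=E_1}(f_j(z)-f_j(z'))^2 .
\]
Since $f_1$ is not constant, this gives the lower bound on $M$.

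For $z',w'$ in the unit ball $\mathbb B$, \eqref{cross} gives
\[
p_s(z,z)p_s(z',w')\leq p_s(z,w')p_s(z',z)e^{M(s)(1+|z|)^2}.
\]
Integrate against $\mu\otimes\mu$ over $\mathbb B^2$. The expansion shows that the integral of $p_s(z',w')$ is at least $\mu(\mathbb B)^2$. Hence $p_s(z,z)\leq Ce^{M(s)(1+|z|)^2}$.

Choose $s=1+(2/\alpha_0)\log\rho$. Then $p_s(z,z)\leq C_1$ for $|z|\leq\rho$, with $C_1\geq1$ independent of $\rho$. Put $\eps=C_1e^{-\gamma(t-s)}$. If $\eps\leq\frac12$, then $t\geq s$, and the Cauchy--Schwarz inequality in the expansion gives $|p_t-1|\leq\eps$ at the four pairs of points. Thus $|\Delta_t|\leq8\eps$. If $\eps>\frac12$, then $|\Delta_t|\leq4M(t)\rho^2\leq C\rho^2\eps$. Both cases give \eqref{gap}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
By Lemma \ref{spectral} and Theorem \ref{mixed}, no admissible rate exceeds $\gamma$. Write $\U=\U^0+\B$, where $\B$ has compact support $S$ and $\beta$ is admissible for $\U^0$. A superscript $0$ marks the objects attached to $\U^0$. By Theorem \ref{mixed}, it suffices to prove $M(L)\leq Ce^{-\min(\beta,\gamma)L}$ for $L\geq2$. Fix a bridge $P^{x,y}_L$.

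\emph{Step 1: splitting the time interval.} The mixture of bridges with endpoint law $p_L\,d\mu\otimes d\mu$ has all its marginals equal to $\mu$. Comparing with it through (iii) gives
\[
E^{x,y}_L|X_t|\leq C(e^{-\alpha_0t}|x|+e^{-\alpha_0(L-t)}|y|+1).
\]
By conditioning, the function $D(t)=1+E|X_t|$ satisfies
\begin{equation}\label{D}
D(t)\leq C_0\big(e^{-\alpha_0(t-a)}D(a)+e^{-\alpha_0(b-t)}D(b)+1\big),\qquad a\leq t\leq b.
\end{equation}
Let $s_1\leq s_2$ be the first and last times in $[1,L-1]$ at which $D\leq2C_0$. If there are none, let $s_1=s_2$ minimize $D$ on $[1,L-1]$.

For $0\le t\leq s_1-2$, the time $u=(t+s_1)/2$ lies in $[1,s_1)$. Hence $D(u)\geq\max(2C_0,D(s_1))$, and \eqref{D} on $[t,s_1]$ gives
\[
\tfrac12D(u)\leq C_0e^{-\alpha_0(s_1-t)/2}\big(D(t)+D(u)\big).
\]
Since $D\ge1$, it follows that $D(t)\geq ce^{\alpha_0(s_1-t)/2}$ for all $t\leq s_1$. Applying \eqref{conc} to $|X_t|$, we get
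\begin{equation}\label{far}
P(X_t\in S)\leq C\exp(-ce^{\alpha_0(s_1-t)}),\qquad t\leq s_1 .
\end{equation}

\emph{Step 2: the outer intervals.} We have $(\ell_s-\ell^0_s)(x,z)=\log E^{0,x,z}_s\exp(-\int_0^s\B(X_t)dt)$. Take difference quotients in $x$ along the coupling (iii) for $\U^0$. Since $\B$ has two bounded derivatives, this gives
\[
|g_s(z)-g^0_s(z)|\leq C\int_0^se^{-\beta t}E^{x,z}_s|\nabla\B(X_t)|dt ,
\]
where the expectation is now under the $\U$-bridge. By conditional Jensen's inequality and \eqref{far},
\[
\|(g_{s_1}-g^0_{s_1})(X_{s_1})\|_4\leq C\int_0^{s_1}e^{-\beta t}P(X_t\in S)^{1/4}dt\leq Ce^{-\beta s_1}.
\]
By Theorem \ref{mixed}, $g^0_{s_1}$ is $Ce^{-\beta s_1}$-Lipschitz. Let $X'$ be an independent copy of $X$. Using \eqref{conc}, and then time reversal, we obtain
\begin{equation}\label{outer}
\begin{aligned}
\|g_{s_1}(X_{s_1})-g_{s_1}(X'_{s_1})\|_4&\leq Ce^{-\beta s_1},\\
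\|h_{L-s_2}(X_{s_2})-h_{L-s_2}(X'_{s_2})\|_4&\leq Ce^{-\beta(L-s_2)}.
\end{aligned}
\end{equation}

\emph{Step 3: the middle interval.} We claim that
\[
\big|\Cov\big(g_{s_1}(X_{s_1}),h_{L-s_2}(X_{s_2})\big)\big|\leq Ce^{-\beta s_1-\gamma(s_2-s_1)-\beta(L-s_2)} .
\]
If $s_2-s_1\leq1$, this follows from \eqref{outer} by the Cauchy--Schwarz inequality. Otherwise $D(s_1),D(s_2)\leq2C_0$, so by \eqref{conc} every moment of $X_{s_1}$ and $X_{s_2}$ is bounded. By \eqref{gap},
\[
\|\Delta_{s_2-s_1}(X_{s_1},X'_{s_1};X_{s_2},X'_{s_2})\|_2\leq Ce^{-\gamma(s_2-s_1)} .
\]
The claim then follows from Lemma \ref{swap} with $m=2$, \eqref{outer} and H\"older's inequality. By \eqref{cov}, it gives the required bound on $M(L)$. The last assertion of the theorem follows because $\U^0=\U$ is allowed in the definition of $\alpha_\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{explicit}]
Let $0<\beta<\beta_\infty$. Choose $\eps,\rho>0$ such that $\nabla^2\U\geq\beta^2+\eps$ for $|z|\geq\rho$. Take a smooth compactly supported $\vartheta\geq0$ on $[0,\infty)$, with $\vartheta(r)=(K+\beta^2)r$ on $[0,\rho]$ and $\vartheta'\geq-\eps$. Set $\U^0(z)=\U(z)-\int_{|z|}^\infty\vartheta$. The Hessian of the added term has eigenvalues $\vartheta'(|z|)$ and $\vartheta(|z|)/|z|$, so $\nabla^2\U^0\geq\beta^2$.

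Then $\beta$ is admissible for $\U^0$ by \cite{CvR}, or by the proof of Lemma \ref{short}(2) with $\sinh$ in place of $\sin$. Corollary \ref{criteria}(1) and Theorem \ref{rate} give the first assertion and point (1).

Suppose now $\nabla^2\U\to Q$, and take a unit vector $v$ with $Qv=\beta_\infty^2v$. Let $\phi^N$ be the Newton solution with initial position $Nv$ and velocity $-N\beta_\infty v$. Since $N^{-1}\nabla\U(Nz)\to Qz$ locally uniformly, $\phi^N_t/N\to e^{-\beta_\infty t}v$. Apply \eqref{newton} to $\phi^N$ and $\phi^0$, and divide by $N$. Let $N\to\infty$ and then $L\to\infty$. For every admissible $\alpha$ we get $e^{-\beta_\infty t}\leq Ce^{-\alpha t}$ for all $t$, so $\alpha\leq\beta_\infty$.
\end{proof}

\subsection{Proof of Proposition \ref{sharp}}
\begin{proof}[Proof of point (1)]
For sufficiency, use Lemma \ref{short}(2) and \eqref{lin} when $2T\leq\tau$, and Theorem \ref{main} otherwise.

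For necessity it is enough to treat (ii). It shows that $x\mapsto E_{P^{x,x}_{-T,T}}\omega_0$ is Lipschitz with constant $(1+cT^2)/\cosh(\alpha T)$. Each coordinate of the Brownian bridge has covariance $(T-|s|)/2$ between the times $0$ and $s$. Expanding \eqref{density} as in Lemma \ref{short}(1) therefore gives
\[
E_{P^{x,x}_{-T,T}}\omega_0=x-\tfrac12T^2\nabla\U(x)+o(T^2),\qquad T\downarrow0.
\]
Comparing the terms of order $T^2$, we get
\[
(\nabla\U(x)-\nabla\U(x'))\cdot(x-x')\geq(\alpha^2-2c)|x-x'|^2 .
\]
So \eqref{H} holds, and Theorem \ref{main} gives (i).
\end{proof}

\begin{proof}[Proof of point (2)]
We flatten a convex potential on a layer that is too thin to affect the bridges.

\emph{Construction.} Write $\langle r\rangle=(1+r^2)^{1/2}$, $n=n(z_1)=\langle z_1\rangle^{1/32}$ and $\Gamma=n^{16}=\langle z_1\rangle^{1/2}$. Let $\zeta$ be smooth and nondecreasing, equal to the identity on $[0,2]$ and constant on $[3,\infty)$. Set $F=\Gamma^2\zeta(v)$, where $v=\langle z_3\rangle/\Gamma$. Then
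\[
\partial_1F=\Gamma\Gamma'\big(2\zeta(v)-v\zeta'(v)\big),\qquad\partial_3^2F=\zeta''(v)\frac{z_3^2}{\langle z_3\rangle^2}+\frac{\Gamma\zeta'(v)}{\langle z_3\rangle^3}.
\]
So $\partial_1F$, $\partial_1^2F$ and $\partial_1\partial_3F$ are bounded, and $-C\leq\partial_3^2F\leq C\Gamma$. Moreover $\partial_3^2F\geq\Gamma/3$ for $|z_3|\leq1$. Fix $a$ so large that $\U^0=\frac a2|z|^2+F$ is uniformly convex.

Let $\chi\geq0$ be smooth, supported in $[-1,1]$ and equal to $1$ on $[-\frac12,\frac12]$. Define
\[
\B=\tfrac a2(n^2-z_2^2)\,\chi(z_2/n)\,\chi(n^6z_3)\geq0,\qquad\U=\U^0+\B .
\]
We have $\partial_3^2\B=O(n^{14})$ and $\partial_2\partial_3\B=O(n^7)$. The other second derivatives of $\B$ are bounded, because $n'/n=O(n^{-32})$. Hence, on the support of $\B$,
\[
\nabla^2\U[w,w]\geq-C|w|^2-Cn^7|w_2w_3|+(n^{16}/3-Cn^{14})w_3^2\geq-C'|w|^2 .
\]
Thus \eqref{H} holds.

\emph{Failure of (iv).} On $\{|z_2|<n/2,\ |z_3|<n^{-6}/2\}$ we have $\U=\frac a2(z_1^2+z_3^2+n^2)+\Gamma\langle z_3\rangle$. Let $\ddot r=\partial_1\U(r,0,0)$, with $r_0>0$ and $\dot r_0=0$. Then $r_t\geq r_0$ for all $t\in\R$. Both $(r_t,0,0)$ and $(r_t,n(r_0)/3,0)$ solve Newton's equation. Their distance is constant in time and is arbitrarily large for large $r_0$. This contradicts (iv).

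\emph{Validity of (i).} We check the hypothesis of Lemma \ref{perturb}. All expectations below refer to a bridge of $\U^0$. Let $r_t$ now be its first coordinate. Let $\bar r$ solve $\ddot{\bar r}=a\bar r$ with the same endpoints, and let $\mathcal G_a$ be the Dirichlet Green function of $-\partial_t^2+a$ on $[0,L]$. Then
\[
\delta(\mathcal G_a(t,\cdot)e_1)=r_t-\bar r_t+\int_0^L\mathcal G_a(t,s)\partial_1F(X_s)ds .
\]
By \eqref{ibp}, $\|r_t-\bar r_t\|_2\leq R(L)$. Put $\bar\Gamma=\max_t\Gamma(\bar r_t)$. The inequality $\langle r\rangle^{\pm1}\leq\sqrt2\langle\bar r\rangle^{\pm1}\langle r-\bar r\rangle$ gives
\[
E\Gamma(r_t)\leq R(L)\bar\Gamma,\qquad\|\Gamma(r_t)^{-1/4}\|_2\leq R(L)\Gamma(\bar r_t)^{-1/4}.
\]

Let $\Psi(z)=\int_{-\infty}^{z_3}\B(z_1,z_2,u)du$, so that $0\le\Psi\leq Cn^{-4}=C\Gamma^{-1/4}$. Let $\eta$ be $e_3$ times the tent function of height $1$ centred at $t$, with half-width $\eps=\min(t,L-t,\bar\Gamma^{-1/2})$. By \eqref{ibp}, $E\delta(\eta)^2\leq R(L)/\eps$. Integrating by parts,
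\[
E\B(X_t)=E[\Psi(X_t)\delta(\eta)]\leq R(L)\Big(\big(\bar\Gamma/\Gamma(\bar r_t)\big)^{1/4}+\min(t,L-t)^{-1/2}\Big).
\]
The first term in the bracket equals $1$ if $\bar r\equiv0$. Otherwise it is at most $(\max|\bar r|/|\bar r_t|)^{1/8}$. Now $e^{\sqrt at}\bar r_t$ is an affine function of $e^{2\sqrt at}$, and every nonzero affine function $l$ on an interval $I$ satisfies $\int_I(\max_I|l|/|l|)^{1/8}\leq C|I|$. Therefore $E\int_0^L\B(X_t)dt\leq R(L)$, and Lemma \ref{perturb} gives (i).
\end{proof}

\end{document}
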